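\documentclass[11pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}

\title{A Short Proof of Asymptotic Criticality\\ for the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic criticality theorem of Gruji\'c and Xu states that a
finite-energy Navier-Stokes flow does not blow up if, for all large $k$, the
super-level sets of the components of $D^ku$ are sparse at a small multiple of
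the scale $\|D^ku\|_\infty^{-1/(k+1)}$. We give a short proof of the theorem, in
both its velocity and its vorticity form. The proof works near a single time,
and needs from the equations only classical spatial analyticity. It yields a
stronger conclusion, which also limits the scope of the criterion: the only
solution satisfying the hypothesis is the zero solution.
\end{abstract}

\section{Introduction}

The velocity $u$ and the pressure $p$ of a viscous incompressible fluid in
$\bR^3$ obey the Navier-Stokes equations (NSE)
\[
u_t+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad \operatorname{div}u=0,
\]
and its vorticity is $\omega=\operatorname{curl}u$. The rescaling
$u\mapsto\theta u(\theta x,\theta^2t)$ maps solutions to solutions. The classical
regularity criteria involve norms that it preserves, such as that of
$L^\infty_tL^3_x$, whereas the energy controls only $L^\infty_tL^2_x$. The
mismatch is called the scaling gap.

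Gruji\'c \cite{G01,G13} proposed to study regularity through the geometry of the
regions where the solution is large, and the approach was developed in
\cite{FGL,BFG}. We recall its vocabulary. Vectors carry the maximum norm
$|\cdot|$, and $\|\cdot\|$ is the corresponding $L^\infty$-norm. Balls and
Lipschitz constants are Euclidean.

\begin{definition}[\cite{G13,FGL}]
Let $\delta\in(0,1)$. An open set $S\subset\bR^d$ is \emph{1D $\delta$-sparse
around $x_0$ at scale $\rho$} if it fills at most the fraction $\delta$ of some
diameter of the ball $B_\rho(x_0)$. It is \emph{$d$-dimensionally
$\delta$-sparse} there if it fills at most the fraction $\delta$ of the ball.
\end{definition}

\begin{definition}[cf.\ \cite{FGL,BFG}]\label{def:sparse}
Fix $\lambda,\delta\in(0,1)$. A bounded continuous field $F:\bR^d\to\bR^n$ is
\emph{sparse below scale $\rho$} if for every $x_0$ there are an index $j$ and a
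sign, with $\pm F_j(x_0)=|F(x_0)|$, such that the set
\[
\{x:\ \pm F_j(x)>\lambda\|F\|\}
\]
is $\delta$-sparse around $x_0$, in either sense, at some scale in $(0,\rho]$.
\end{definition}

The class $Z_\alpha$ of \cite{BFG} consists of the fields that have this
property, in the $d$-dimensional sense, at scales comparable to
$c_0\|F\|^{-\alpha}$. The number $c_0$ is the size-parameter.

Gruji\'c and Xu \cite{GX} applied these notions to $D^ku$. In three dimensions
the energy bound gives sparseness with $\alpha=1/(k+\frac32)$
\cite[Theorem 3.7]{GX}. Their main result \cite[Theorem 3.14]{GX} states that
sparseness with $\alpha=1/(k+1)$ and small size-parameters, for all large $k$,
prevents blow-up. The two exponents merge as $k\to\infty$, whence the name
\emph{asymptotic criticality}. Their proof constructs complexified solutions at
each level $k$, and follows ascending and descending chains of derivatives in
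time by repeated harmonic measure estimates.

The closest earlier work is that of Albritton and Bradshaw \cite{AB}. They give
a simple heat kernel proof of a volumetric criterion for $u$ itself, and suggest
that it could be adapted to higher derivatives. They also show by examples that
the \emph{a priori} sparseness of \cite{GX} excludes no more blow-up profiles,
within a broad family, than finite energy does. The chain method has since been
used under other hypotheses, for instance in \cite{GX2,PG}. We know of no other
proof of \cite[Theorem 3.14]{GX}.

We prove that theorem by showing that \emph{no nonzero solution satisfies its
hypothesis}. Near a time at which $u\ne0$, the relevant scales compare as
follows. Here $\kappa,K>0$ do not depend on $k$.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|}
\hline
Scale required by the hypothesis & Scale allowed by analyticity\\ \hline
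$\displaystyle \rho\le\frac{1}{2\tilde C_k\|D^ku\|^{1/(k+1)}}
 \lesssim\frac{1}{\kappa k^2}$
& $\displaystyle \rho\ge\frac{1-\lambda}{K\,k\log k}$\\[1.5ex] \hline
\end{tabular}
\end{center}

\noindent (See Theorem~\ref{th:main} for the precise statement.)

The reason is the following. A nonzero field in $L^2$ has some Fourier mass away
from the coordinate hyperplanes, so $\|D^ku\|\ge\kappa^{k+1}$. Analyticity gives
an upper bound of order $r^{-k}k!$ in a complex strip. The logarithm of the ratio
of these bounds is $O(k\log k)$, so the three lines theorem keeps $D^ku$ close to
its maximum on a ball of radius comparable to $1/(k\log k)$. The hypothesis is
imposed only at levels where the chain of derivatives is ascending, but an
elementary argument produces infinitely many such levels.

The individual tools are classical. Setting analyticity against sparseness is
the idea of \cite{G01,G13}, and the fact that a gradient bound limits sparseness
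is noted in a footnote of \cite{AB}. No result of \cite{GX} is used.

\medskip

We work in the generality of \cite{GX}, with the system
\begin{equation}\label{eq:NSE}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad
u(0)=u_0\in L^2\cap L^\infty
\end{equation}
in $\bR^d$, $d\ge2$. Write $\cD_a=\{x+iy\in\bC^d:|y|<a\}$. The force $f$, which
may be zero, is divergence-free and holomorphic in a strip $\cD_{\delta_f}$. It
is bounded in $L^2(\bR^d)$ and in $L^\infty(\cD_{\delta_f})$ on bounded time
intervals. Throughout, $T^*<\infty$ is the first possible blow-up time and $u$ is
the mild solution on $[0,T^*)$. Thus $u$ is bounded in $L^2\cap L^\infty$ on
compact subintervals, and $u\in C((0,T^*),L^\infty)$. In statements about the
vorticity, $d=3$. A datum $\omega_0\in L^1\cap L^\infty$ gives
$u_0\in L^2\cap L^\infty$ by the Biot-Savart law, so it is covered by
\eqref{eq:NSE}.

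To treat both fields at once, let $(v,\sigma)$ be either $(u,1)$ or $(\omega,2)$.
For each $k$ fix any nonempty set of multi-indices $\zeta$ of length $k$, and let
$D^kv$ be the array of the corresponding derivatives $\partial^\zeta v_j$. This
includes $D^k=\partial_1^k$, as in \cite{GX}, and the full array $D^k=\nabla^k$.
Put
\[
N_k(t)=\|D^kv(t)\|^{\frac1{k+\sigma}}.
\]

\section{Spatial analyticity and bounds at level $k$}

This section bounds $D^kv$ from both sides and deduces a bound on its gradient.
We begin with the standard analyticity theorem. We include a short proof, in the
spirit of Lemari\'e-Rieusset \cite{LR}, so that the force is covered.

\begin{theorem}[cf.\ Gruji\'c and Kukavica \cite{GK}, Guberovi\'c \cite{Gu}]
\label{th:an}
For every $A>0$ there is $T=T(A,d,f,T^*)>0$ with the following property. If
$0\le t_0<T^*$ and $\|u(t_0)\|\le A$, then the mild solution exists on
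$[t_0,t_0+T]$. For $0<s\le T$, $u(t_0+s)$ extends holomorphically to
$\cD_{\sqrt s}$ and is bounded there by $C(d)A$. If $f=0$, then $T=T(A,d)$.
\end{theorem}

\begin{proof}
Let $|F|_a$ be the supremum over $\cD_a$ of a holomorphic function $F$, and let
$|F|_0=\|F\|$. The heat kernel satisfies
$\|G_\theta(\cdot+iy)\|_{L^1}\le e^{d|y|^2/4\theta}$. Dividing an imaginary shift
between $G_\theta$ and $F$ gives
\[
|e^{\theta\Delta}F|_{a+\sqrt{2\theta}}\le e^{d/2}|F|_a .
\]
With $\bP$ the Leray projection, $e^{\theta\Delta}\bP\operatorname{div}$ is
convolution with a kernel of $L^1$-norm $C\theta^{-1/2}$. Compose the two
operators with $2\theta=s-s'$, and use $\sqrt s\le\sqrt{s'}+\sqrt{s-s'}$. This
gives
\[
\bigl|e^{(s-s')\Delta}\bP\operatorname{div}(U\otimes V)\bigr|_{\sqrt s}
\le C(s-s')^{-1/2}|U|_{\sqrt{s'}}|V|_{\sqrt{s'}} .
\]
Hence, in the norm $\sup_{0<s\le T}|U(s)|_{\sqrt s}$, the bilinear term of
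Duhamel's formula has norm at most $C\sqrt T$. For small $T\le\delta_f^2$, the
datum and the force contribute at most $(e^{d/2}+1)A$. The Picard iteration
therefore converges if $A\sqrt T$ is small. Its limit is $u$, since bounded mild
solutions are unique.
\end{proof}

We also need a familiar consequence of Hadamard's three lines theorem.

\begin{lemma}\label{le:lines}
Let $g$ be holomorphic in $\{|\operatorname{Im}z|<r\}$. Suppose that $|g|\le M$
there and $|g|\le a$ on $\bR$, where $0<a\le M$. Then
\[
|g'(0)|\le\frac{ea}{r}\log\frac{eM}{a}.
\]
\end{lemma}

\begin{proof}
The three lines theorem \cite[Theorem 12.8]{R}, applied in each half of the
strip, gives $|g(z)|\le a(M/a)^{|\operatorname{Im}z|/r}$. So $|g|\le ea$ in the
disk $|z|<r/\log(eM/a)$. Apply Cauchy's estimate in that disk.
\end{proof}

These two facts give all that we need to know about the solution.

\begin{theorem}\label{th:level}
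Let $t\in(0,T^*)$ and $u(t)\ne0$. There are $\tau,\kappa,K>0$, with
$t+\tau<T^*$, such that for all $s\in[t,t+\tau]$:
\begin{enumerate}
\item[(i)] $\kappa\le N_k(s)\le K(k+1)$ for every $k\ge0$;
\item[(ii)] for every $k\ge2$, each component of $D^kv(s)$ has Lipschitz constant
at most $Kk\log k\,\|D^kv(s)\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:an} from a time slightly before $t$, followed by Cauchy's
estimate if $v=\omega$. We obtain $\tau,r,M>0$ such that $v(s)$ is holomorphic
and bounded by $M$ in $\cD_{2r}$ for all $s\in[t,t+\tau]$. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
|\partial^\zeta v(s)|\le M\,k!\,r^{-k}\quad\text{in }\cD_r
\end{equation}
for every $\zeta$ of length $k$. This gives the upper bound in (i).

For the lower bound, observe that $\hat v(t)$ is a nonzero function in
$L^2_{loc}$. When $v=\omega$ this holds because $\hat\omega=i\xi\times\hat u$ and
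$\xi\cdot\hat u=0$. The coordinate hyperplanes have measure zero. Hence there are
an index $j$ and a Schwartz function $\phi$ such that
\[
\hat\phi\in C_c^\infty(\{\xi_1\cdots\xi_d\ne0\}),\qquad
\int v_j(t)\,\phi\,dx\ne0 .
\]
The integral is continuous in time. After decreasing $\tau$, we have
$|\int v_j(s)\phi\,dx|\ge b$ on $[t,t+\tau]$ for some $b\in(0,1]$.

For $\zeta$ of length $k$, define $\phi_\zeta$ by
$\hat\phi_\zeta=(i\xi)^{-\zeta}\hat\phi$, so that
$\partial^\zeta\phi_\zeta=\phi$. On the support of $\hat\phi$, all coordinates
exceed some $\varepsilon\in(0,1)$ in modulus. There the derivatives of
$\xi^{-\zeta}$ of order at most $d$ are bounded by $(k+d)^d\varepsilon^{-k-d}$.
Consequently
$\|\phi_\zeta\|_{L^1}\le C\|\hat\phi_\zeta\|_{H^d}\le L^{k+1}$, with $L\ge1$
independent of $\zeta$. Integrating by parts,
\[
b\le\Bigl|\int\partial^\zeta v_j(s)\,\phi_\zeta\,dx\Bigr|
\le L^{k+1}\|\partial^\zeta v(s)\| .
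\]
Thus $N_k(s)\ge\kappa:=b/L$.

For (ii), let $\partial^\zeta v_j$ be a component of $D^kv$, let $x\in\bR^d$, and
let $\nu$ be a Euclidean unit vector. Apply Lemma~\ref{le:lines} to
$g(z)=\partial^\zeta v_j(x+z\nu,s)$, with $a=\|D^kv(s)\|$ and the bound
\eqref{eq:cauchy}. Since $a\ge\kappa^{k+\sigma}$,
\begin{equation}\label{eq:lip}
|\nu\cdot\nabla\partial^\zeta v_j(x,s)|
\le\frac er\,\log\Bigl(\frac{eM\,k!}{r^k\kappa^{k+\sigma}}\Bigr)\,\|D^kv(s)\| .
\end{equation}
The logarithm is $O(k\log k)$.
\end{proof}

\section{Asymptotic Criticality}

We first record two elementary lemmas, one on sparseness and one on chains of
derivatives. We then state and prove the main theorem, and close with two
supplements.

\begin{lemma}[cf.\ \cite{AB}]\label{le:ball}
If $F$ is sparse below scale $\rho$ and its components are $L$-Lipschitz, then
$(1-\lambda)\|F\|\le L\rho$.
\end{lemma}

\begin{proof}
Otherwise there is a point $x_0$ with $|F(x_0)|>\lambda\|F\|+L\rho$. Whenever
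$\pm F_j(x_0)=|F(x_0)|$, the set $\{\pm F_j>\lambda\|F\|\}$ then contains all of
$B_\rho(x_0)$. So it is not $\delta$-sparse around $x_0$ at any scale up to
$\rho$.
\end{proof}

Fix an integer $\ell\ge0$ and positive constants $c_k$. Following \cite{GX}, call
a level $k\ge\ell$ \emph{ascending at time $t$} if
\begin{equation}\label{eq:asc}
\biggl(\frac{\|D^jv(t)\|}{c_k^{\,j}\,j!}\biggr)^{\frac1{j+\sigma}}
\le\biggl(\frac{\|D^kv(t)\|}{c_k^{\,k}\,k!}\biggr)^{\frac1{k+\sigma}}
\qquad\text{for all }\ell\le j\le k .
\end{equation}

\begin{lemma}[Ascending levels]\label{le:asc}
Suppose that $c_k\le e^{-2(k+1)}$ for all large $k$. If $t\in(0,T^*)$ and
$u(t)\ne0$, then infinitely many levels are ascending at time $t$.
\end{lemma}

\begin{proof}
Let $\beta_j=(\|D^jv(t)\|/j!)^{1/(j+\sigma)}$. By Theorem~\ref{th:level}(i),
$\beta_j\ge\kappa/(j+\sigma)$, so $(j+\sigma)^2\beta_j\to\infty$. Hence there are
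infinitely many $k$ such that
\[
(j+\sigma)^2\beta_j\le(k+\sigma)^2\beta_k\qquad\text{for all }\ell\le j\le k .
\]
Take such a $k$, large enough that $c_k\le e^{-2(k+1)}$. Then
$c_k^{-\sigma/(k+\sigma)}\ge e^2$. With $x=(k+\sigma)/(j+\sigma)\ge1$,
\[
\frac{\beta_j}{\beta_k}\le x^2\le e^{2(x-1)}
\le c_k^{-\frac{\sigma(x-1)}{k+\sigma}}
=c_k^{\frac j{j+\sigma}-\frac k{k+\sigma}} ,
\]
which is \eqref{eq:asc}.
\end{proof}

Given further positive constants $C_k$ and $\tilde C_k$, the hypothesis of
Gruji\'c and Xu at level $k$ and time $t$ reads as follows.

\begin{quote}
$H(k,t)$: \ If $k$ is ascending at time $t$ and
\begin{equation}\label{eq:time}
t+\frac1{C_k^2N_k(t)^2}<T^*,
\end{equation}
then there is a time
\begin{equation}\label{eq:window}
s\in\Bigl[t+\frac1{4\tilde C_kN_k(t)^2},\ t+\frac1{\tilde C_kN_k(t)^2}\Bigr]
\end{equation}
at which $D^kv(s)$ is sparse below scale $1/(2\tilde C_kN_k(s))$.
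\end{quote}

\noindent For the vorticity, the ascending condition may be imposed on either
$(\omega,2)$ or $(u,1)$. Lemma~\ref{le:asc} applies to both.

\begin{theorem}[Asymptotic Criticality]\label{th:main}
Let $u$ solve \eqref{eq:NSE}, and let $(v,\sigma)$ be $(u,1)$ or $(\omega,2)$.
Let $\ell\ge0$ and $\lambda,\delta\in(0,1)$ be arbitrary, and suppose that, for
large $k$,
\begin{equation}\label{eq:const}
c_k\le e^{-2(k+1)},\qquad C_k\to\infty,\qquad \tilde C_k\gtrsim k^2C_k .
\end{equation}
If $t\in(0,T^*)$ and $H(k,t)$ holds for all sufficiently large $k$, then
$u(t)=0$.

In particular, if this hypothesis holds for every $t\in(0,T^*)$, or only along a
sequence $t_n\uparrow T^*$, then $u\in L^\infty((0,T^*+\gamma);L^\infty)$ for
some $\gamma>0$. That is, $T^*$ is not a blow-up time.
\end{theorem}

\begin{proof}
Suppose that $u(t)\ne0$, and take $\tau,\kappa,K$ from Theorem~\ref{th:level}. By
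Lemma~\ref{le:asc} there are arbitrarily large levels $k$ that are ascending at
time $t$. Since $N_k(t)\ge\kappa$ and $C_k,\tilde C_k\to\infty$, for all large
$k$ the inequality \eqref{eq:time} holds and the interval \eqref{eq:window} lies
in $[t,t+\tau]$.

For such $k$, the hypothesis $H(k,t)$ provides $s\in[t,t+\tau]$ at which
$D^kv(s)$ is sparse below scale $1/(2\tilde C_k\kappa)$. Lemma~\ref{le:ball} and
Theorem~\ref{th:level}(ii) give
\[
1-\lambda\le\frac{Kk\log k}{2\kappa\,\tilde C_k}.
\]
The right side tends to zero as $k\to\infty$, a contradiction. So $u(t)=0$.

If $u(t_n)=0$ and $t_n\uparrow T^*$, then Theorem~\ref{th:an} with $A=1$ extends
$u$ as a bounded solution to $[0,t_n+T]$. Here $T$ does not depend on $n$, so
$t_n+T>T^*$ for large $n$.
\end{proof}

\begin{remark}[Comparison with the original statement]\label{re:compare}
Theorem~\ref{th:main} contains \cite[Theorem 3.14]{GX}. That theorem assumes
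$H(k,t)$ at all times, for the levels $k\ge\ell$ that satisfy
\[
c_k\,\|u_0\|_{L^2}\|u_0\|^{\frac d2-1}\frac{(\ell!)^{1/2}\ell}{(\ell/2)!}
\lesssim(k!)^{\frac1{k+1}} .
\]
This includes all large $k$. It also imposes a lower bound on $\ell$, which we do
not need. Its constants satisfy \eqref{eq:const}, for the following reasons.

(a) The relation $\tilde C_k\gtrsim k^2C_k$ is part of its statement.

(b) The chain constant $c_k$, written $c=c(k)$ in
\cite[Theorems 3.8 and 3.9]{GX}, is required to satisfy
\[
\lambda h^*+(1-h^*)\exp\Bigl(\frac{2e}{\eta}(1+\epsilon)^{\ell/k}
c_k^{\frac1{k+1}}\Bigr)\le\mu ,
\]
with $\mu\le1$ \cite[Lemma 3.11 and Corollary 3.12]{GX}. Here $\epsilon>0$,
$\frac1{1+\lambda}<\delta<1$, and
\[
h^*=\frac2\pi\arcsin\frac{1-\delta^{2/d}}{1+\delta^{2/d}},\qquad
(1+\eta)^d=\frac{\delta(1+\lambda)+1}2 .
\]
Since $\delta^{2/d}>\frac12$ and $1<(1+\eta)^d<\frac32$, we have $h^*<\frac13$
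and $0<\eta<\frac14$. Therefore
$c_k^{1/(k+1)}\le\frac1{8e}\log\frac32<e^{-2}$.

(c) The constant $C_k$ is the one in the lifespan
$T^{1/2}\lesssim C_k^{-1}\|D^ku\|^{-1/(k+1)}$ of \cite[Theorem 3.8]{GX}. The
proof of that theorem takes $T^{1/2}\lesssim c_k(M-1)\|D^ku\|^{-1/(k+1)}$, for a
fixed threshold $M>1$. Thus $C_k\gtrsim1/c_k\to\infty$.

The reformulation $D^kv(s)\in Z_{1/(k+\sigma)}$ that ends their theorem, with the
same size-parameters, is included because Definition~\ref{def:sparse} admits
$d$-dimensional sparseness.
\end{remark}

This completes the proof of the theorem of Gruji\'c and Xu. The two supplements
below are not needed for it. They show that the obstruction is caused neither by
the factor $k^2$ nor by the use of infinitely many levels.

The first concerns the regularity class as it is summarized in the introduction
of \cite{GX}: at a given time, $D^ku\in Z_{1/(k+1)}$ for all large $k$, with small
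size-parameters. For the full array, these parameters need not even decrease
with $k$.

\begin{proposition}\label{pr:uniform}
Let $D^k=\nabla^k$, let $0<c_0<(1-\lambda)/(e\sqrt d)$, and let $s\in(0,T^*)$ with
$u(s)\neq0$. Then for infinitely many $k$, the field $D^kv(s)$ is not sparse
below scale $c_0/N_k(s)$.
\end{proposition}

\begin{proof}
Suppose that it is sparse below that scale for all large $k$. The components of
$D^kv(s)$ have Lipschitz constant at most $\sqrt d\,\|D^{k+1}v(s)\|$. With
$Q=(1-\lambda)/(c_0\sqrt d)>e$, Lemma~\ref{le:ball} gives
$\|D^{k+1}v\|\ge QN_k\|D^kv\|$, that is,
\[
\log N_{k+1}\ge\log N_k+\frac{\log Q}{k+\sigma+1}.
\]
Summing, $N_k\gtrsim k^{\log Q}$. Since $\log Q>1$, this contradicts
Theorem~\ref{th:level}(i).
\end{proof}

The second supplement is quantitative. One level, with one value of the chain
constant, already excludes blow-up. Like $\ell$ in \cite{GX}, this level needs to
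be only logarithmically large in the data. We use Kolmogorov's inequality
\cite{K}: if $g\in C^k(\bR)$ and both $g$ and $g^{(k)}$ are bounded, then
\begin{equation}\label{eq:kolm}
\|g^{(j)}\|\le\frac\pi2\,\|g\|^{1-j/k}\|g^{(k)}\|^{j/k},\qquad 0\le j\le k .
\end{equation}

\begin{proposition}\label{pr:one}
Let $f=0$, $v=u$, $D^k=\partial_1^k$, and
$R=2+\|u_0\|_{L^2}^2\|u_0\|^{d-2}$. There is $K_1=K_1(d,\lambda)$ with the
following property. Suppose that, for a single $k\ge\max\{\ell,K_1\log R\}$, we
have $c_k\le e^{-2(k+1)}$ and $C_k,\tilde C_k\ge e^k$, and $H(k,t)$ holds for all
$t\in(0,T^*)$. Then $T^*$ is not a blow-up time.
\end{proposition}

\begin{proof}
Implicit constants depend only on $d$. Both $R$ and the hypothesis are
scale-invariant, so assume $\|u_0\|=1$. Suppose that $u$ blows up at $T^*$. By
Theorem~\ref{th:an}, $\|u(t)\|\to\infty$ as $t\uparrow T^*$, so there is a last
time $t_0$ with $\|u(t_0)\|\le1$ (an escape time, as in \cite{FGL}). The same
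theorem gives $T,r,M$, depending only on $d$, such that $t_0+T<T^*$ and $u(s)$ is
holomorphic and bounded by $M$ in $\cD_{2r}$ for $s\in I=[t_0+T/2,t_0+T]$.

Fix $s\in I$ and let $a_j=\|\partial_1^ju(s)\|$, so that $1<a_0\le M$. Since
$\|\nabla u(s)\|\lesssim1$, some component of $u(s)$ exceeds $\frac34$ in modulus
on a $(d-1)$-dimensional disk of radius $\gtrsim1$ orthogonal to the $x_1$-axis.
It then exceeds $\frac12$ on a cylinder of height $1/(4a_1)$ over that disk. The
energy inequality yields $a_1\gtrsim1/R$. Now \eqref{eq:kolm} with $j=1$ gives
$a_k\ge(2a_1/\pi M)^k$. Hence $N_k\ge\kappa$ on $I$, where $\kappa\approx1/R$.

For $K_1$ large we have $(M/\kappa)^{1/k}\le\frac32$ and
$(k!)^{1/(k+1)}\ge k/3$. For $j<k$, using \eqref{eq:kolm}, $3\pi/4<e^2/3$ and
$k!/j!\le k^{k-j}$, we obtain
\[
\frac{a_j}{N_k^{j+1}}
\le\frac\pi2\Bigl(\frac{a_0}{N_k}\Bigr)^{\frac{k-j}k}
\le\Bigl(\frac{e^2}3\Bigr)^{k-j}
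\le c_k^{-\frac{k-j}{k+1}}\frac{j!}{(k!)^{\frac{j+1}{k+1}}} .
\]
This is \eqref{eq:asc}, so $k$ is ascending throughout $I$.

For $K_1$ large we also have $e^{-k}\kappa^{-2}\le T/2$. So at $t=t_0+T/2$ the
inequality \eqref{eq:time} holds and the interval \eqref{eq:window} lies in $I$.
By $H(k,t)$, Lemma~\ref{le:ball} and \eqref{eq:lip},
\[
1-\lambda\lesssim R\,e^{-k}\,k\log(kR).
\]
This is false for $k\ge K_1\log R$ once $K_1$ is large enough.
\end{proof}

\section{Conclusion}

The asymptotic criticality theorem follows from spatial analyticity and a lower
bound on $\|D^ku\|$, with no analysis of how chains of derivatives evolve. The
proof also shows that the theorem does not distinguish regular flows from
singular ones, because every nonzero flow violates its hypothesis.

Theorem~\ref{th:level}(i) explains why the two exponents merge. At any fixed time
with $u\ne0$ it gives
\[
\|D^ku\|^{\frac1{k+1}-\frac1{k+d/2}}\longrightarrow1\qquad(k\to\infty).
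\]
In the limit, the \emph{a priori} scale and the regularity scale therefore differ
only through their size-parameters, and by Proposition~\ref{pr:uniform} those
cannot all be small. These conclusions do not affect the \emph{a priori}
sparseness estimate of \cite{GX} or the single-level criteria of
\cite{G13,FGL,BFG,AB}. We make no claim about the results of \cite{GX2,PG}, whose
hypotheses are different.

\end{document}
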